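\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathptmx,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[text={16.5cm,21.5cm},centering]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\D}{\mathbb D}
\newcommand{\UH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\Zn}{\mathcal Z_{\forall}}
\newcommand{\T}{\mathrm T}
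\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\Step}[1]{\medskip\noindent\textsc{#1}}
\newenvironment{equilist}{\begin{enumerate}[label={\rm(\alph*)}]}{\end{enumerate}}
\newenvironment{romlist}{\begin{enumerate}[label={\rm(\roman*)}]}{\end{enumerate}}
\newenvironment{statlist}{\begin{enumerate}[label={\bf(\Alph*)}]}{\end{enumerate}}

\begin{document}
\title[When commutativity extends to fractional iterates]{Necessary and sufficient conditions for commutativity to extend to fractional iterates in the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all continuous one-parameter semigroups $(\psi_t)$ in the unit disc such that every holomorphic self-map $\varphi$ commuting with $\psi_1$ commutes with every $\psi_t$. A non-elliptic semigroup lacks this property exactly when its Koenigs domain $\Omega$ lies in a horizontal half-plane and some translation maps $\Omega$ into itself with a margin that decays at most exponentially with the height. The same condition decides whether the centralizer of $\psi_1$ is non-abelian, and whether it contains a non-univalent map. For an individual self-map $\varphi$, we give a necessary and sufficient condition at an arbitrary repelling or super-repelling fixed point of $\psi_1$, and an optimal condition at the Denjoy\,--\,Wolff point. These results contain the sufficient conditions of Contreras, D\'\i az-Madrigal and Gumenyuk, and do not assume that $\varphi$ is univalent.
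\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A holomorphic self-map $\varphi\in\Hol(\D)$ of the unit disc that commutes with a self-map $\psi$ commutes with all natural iterates of $\psi$. If $\psi=\psi_1$ belongs to a continuous one-parameter semigroup $(\psi_t)$, one may ask whether $\varphi$ commutes with the fractional iterates as well. Denote by
$$
\Zn(\psi):=\{\varphi\in\Hol(\D):\varphi\circ\psi=\psi\circ\varphi\}
$$
the \textsl{centralizer} of $\psi$. We say that $(\psi_t)$ has the \textsl{extension property} if $\Zn(\psi_1)\subset\Zn(\psi_t)$ for all $t>0$. The following problem is a form of \cite[Problem~1.1]{CDG}.

\begin{problem}\label{PB}
Which semigroups have the extension property? For those that do not, how can one tell from $\varphi\in\Zn(\psi_1)$ and $\psi_1$ whether $\varphi$ commutes with the whole semigroup?
\end{problem}

Questions of this kind go back to Cowen \cite{Cowen} and, for pairs of semigroups, to Elin, Levenshtein, Reich and Shoikhet \cite{ELRS}. An elliptic semigroup has the extension property unless $\psi_1$ is an automorphism of finite order, see \cite[Section~11]{CDG}. We therefore consider only non-elliptic semigroups. Throughout, $\tau\in\partial\D$ is the Denjoy\,--\,Wolff point of $(\psi_t)$, $H$ is its Koenigs function, and $\Omega:=H(\D)$. The terminology is recalled in Section~\ref{S_prelim}.

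The closest earlier result is due to Contreras, D\'\i az-Madrigal and Gumenyuk \cite[Theorem~1.2]{CDG}. They proved that a \emph{univalent} non-elliptic $\varphi\in\Zn(\psi_1)$ commutes with every $\psi_t$ in each of the following cases:
\begin{enumerate}[label={\rm(C\arabic*)}]
\item $\varphi$ is \textsl{affine}, that is, $H\circ\varphi-H$ is constant;
\item $\psi_1$ is hyperbolic, or parabolic of zero hyperbolic step;
\item $\varphi$ also commutes with $\psi_r$ for an irrational $r>0$;
\item $R_\varphi(z):=(\varphi(z)-z)/(\psi_1(z)-z)$ has an unrestricted limit at $\tau$;
\item $\varphi$ is isogonal at a repelling fixed point of $\psi_1$;
\item $\varphi$ and $\psi_1$ share a boundary fixed point $\sigma\ne\tau$.
\end{enumerate}
Conditions (C1) and (C3) are also necessary, while the other four are not. In case (C2) univalence is now known to be superfluous \cite{Cowen,CDG1}. For parabolic self-maps of positive hyperbolic step, the centralizer can be non-abelian and can contain non-univalent maps \cite{CDG0,CDG2}. Its abelian subsets are described in \cite{CDG2} by means of simultaneous linearization, and the semigroups it contains are studied in \cite{CDG3}. To our knowledge, it has not been determined for which semigroups of positive step these phenomena occur.

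Our main theorem answers the first question of Problem~\ref{PB}. It replaces (C2) by a condition that is necessary and sufficient.

\begin{definition}
Let $c\in\C$ and $K>0$. We say that $\Omega$ satisfies $\T(c,K)$ if there is $\varepsilon>0$ such that
\begin{equation}\label{EQ_T}
\dist\big(w+c,\ \C\setminus\Omega\big)\ \ge\ \varepsilon\, e^{-K|\Im w|}\qquad\text{for all }w\in\Omega .
\end{equation}
\end{definition}

\begin{theorem}\label{TH_main}
For a non-elliptic continuous one-parameter semigroup $(\psi_t)$ with Koenigs domain $\Omega$, the following conditions are equivalent:
\begin{equilist}
\item $(\psi_t)$ does not have the extension property;
\item for every $p>0$ there is a univalent $\varphi\in\Hol(\D)$ that commutes with $\psi_t$ exactly for $t\in\{0,p,2p,\dots\}$;
\item $\Zn(\psi_1)$ is not abelian;
\item $\Zn(\psi_1)$ contains a non-univalent map;
\item $\Omega$ lies in a horizontal half-plane and satisfies $\T(c,K)$ for some $c\in\C$ and $K>0$.
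\end{equilist}
\end{theorem}

By (b), the answer is the same whether or not one restricts to univalent $\varphi$, and it does not change if $\psi_1$ is replaced by another element $\psi_p$, $p>0$. Moreover, for a semigroup without the extension property, no finite set of rational values of $r$ can replace the irrational one in (C3).

The exponent in \eqref{EQ_T} has an exact meaning. Suppose that $(\psi_t)$ is parabolic of positive hyperbolic step, with the upper half-plane $\UH$ as the base space of its model. Each $\varphi\in\Zn(\psi_1)$ satisfies
\begin{equation}\label{EQ_F}
H\circ\varphi=H+F\big(e^{2\pi iH}\big)
\end{equation}
with a unique holomorphic function $F$ in $\D$, see Lemma~\ref{LM_model}. The number $F(0)$ is the simultaneous linearization \textsl{coefficient} of $\varphi$ from \cite{CDG0,CDG2}. If $\varphi$ is not affine, we define its \textsl{order} as the order of the zero of $F-F(0)$ at the origin.

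\begin{theorem}\label{TH_order}
In the setting just described, let $c\in\C$ and $k\in\N$.
\begin{statlist}
\item If $\Zn(\psi_1)$ contains a map with coefficient $c$ and order $k$, then $\Im c>0$ and $\Omega$ satisfies $\T(c+1,2\pi k)$.
\item If $\Omega$ satisfies $\T(c,2\pi k)$, then $\Zn(\psi_1)$ contains a univalent map with coefficient $c$ and order $k$.
\end{statlist}
\end{theorem}

Thus $\Omega$ determines explicitly which pairs $(\Im c,k)$ occur in the centralizer. Example~\ref{EX_comb} shows that the exponential rate is a true threshold: the extension property can hold even though $\overline\Omega+c\subset\Omega$ for a non-real $c$.

We turn to the second question of Problem~\ref{PB}. Let $\rho_\D$ be the hyperbolic distance of curvature $-1$, and put
$$
d(z):=\rho_\D\big(z,\psi_1(z)\big),\qquad z\in\D.
$$
The next theorem replaces both (C5) and (C6) by one necessary and sufficient condition, which involves only $\varphi$ and $\psi_1$. We set $\psi_1'(\sigma):=+\infty$ at a super-repelling fixed point $\sigma$.

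\begin{theorem}\label{TH_fix}
Let $(\psi_t)$ be non-elliptic, let $\sigma\ne\tau$ be a boundary fixed point of $\psi_1$, regular or not, and let $\varphi\in\Zn(\psi_1)$.
\begin{statlist}
\item The map $\varphi$ commutes with every $\psi_t$ if and only if $\lim_{r\to1^-}d(\varphi(r\sigma))$ exists in $[0,+\infty]$.
\item If it does not, then $\varphi(r_n\sigma)\to\sigma'$ for some sequence $r_n\to1^-$, where $\sigma'$ is the $\alpha$-point of a petal of $(\psi_t)$ and $\psi_1'(\sigma')<\psi_1'(\sigma)$.
\end{statlist}
\end{theorem}

\begin{corollary}\label{CR_fix}
Under the hypotheses of Theorem~\ref{TH_fix}, suppose that $\varphi$ has an angular limit $\sigma'$ at $\sigma$. Then $\varphi$ is univalent and commutes with every $\psi_t$ in each of the following cases:
\begin{romlist}
\item $\sigma'$ is not a boundary regular fixed point of $\psi_1$ with $\psi_1'(\sigma')<\psi_1'(\sigma)$;
\item $\sigma'\in\partial\D$ and $\Arg\big(1-\overline{\sigma'}\varphi(r\sigma)\big)$ has a limit in $(-\pi/2,\pi/2)$ as $r\to1^-$.
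\end{romlist}
\end{corollary}

Condition (C6) is the case $\sigma'=\sigma$ of (i). Condition (C5) is covered by (i) if $\sigma'\in\D$, and otherwise it is a special case of (ii), with $\sigma$ repelling and the limit equal to $0$. For repelling $\sigma$, the non-strict inequality $\psi_1'(\sigma')\le\psi_1'(\sigma)$ is due to Bracci \cite{Bracci}, and the case of equality was treated, for univalent $\varphi$, in \cite[Proposition~8.1]{CDG}.

Condition (C4) also has an optimal form. By \cite[Theorem~1.3]{CDG}, for univalent $\varphi$ it is enough that $R_\varphi$ has the same limit along all forward orbits of $\psi_1$. We determine exactly which families of orbits suffice. Write $q(z):=\lim_{n\to\infty}d(\psi_n(z))$ for the hyperbolic step.

\begin{theorem}\label{TH_orbits}
Let $(\psi_t)$ be parabolic of positive hyperbolic step. For $\varphi\in\Zn(\psi_1)$ and $z\in\D$, the limit $f_\varphi(z):=\lim_{n\to\infty}R_\varphi(\psi_n(z))$ exists. Let $E\subset\D$ be a set whose points have pairwise disjoint forward orbits under $\psi_1$.
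\begin{statlist}
\item If $\sum_{z\in E}e^{-q(z)/2}=+\infty$, then $\varphi\in\Zn(\psi_1)$ commutes with every $\psi_t$ if and only if $f_\varphi$ is constant on $E$.
\item If the sum is finite and $(\psi_t)$ does not have the extension property, then there is $\varphi\in\Zn(\psi_1)$ such that $f_\varphi$ is constant on $E$, but $\varphi$ does not commute with every $\psi_t$.
\end{statlist}
\end{theorem}

Finally, for many semigroups the above results settle the matter in dynamical terms.

\begin{corollary}\label{CR_dyn}
Let $(\psi_t)$ be a non-elliptic semigroup which is not a group.
\begin{statlist}
\item We have $\Zn(\psi_1)=\{\psi_t:t\ge0\}$ if and only if there is no $c\in\C\setminus\R$ with $\Omega+c\subset\Omega$. This holds, in particular, if
$$
\limsup_{n\to\infty}\frac{\rho_\D(0,\psi_n(0))}{\log n}=+\infty.
$$
\item Suppose that $\psi_1$ has a boundary fixed point other than $\tau$, and at most finitely many repelling fixed points. Then the extension property fails if and only if $(\psi_t)$ has positive hyperbolic step and a parabolic petal.
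\end{statlist}
\end{corollary}

Section~\ref{S_prelim} collects the known facts that we use. Theorems~\ref{TH_main} and~\ref{TH_order} are proved in Section~\ref{S_main}, Theorem~\ref{TH_fix} and the two corollaries in Section~\ref{S_fix}, and Theorem~\ref{TH_orbits} in Section~\ref{S_orbits}. Section~\ref{S_examples} contains examples and indicates what remains open.

\section{Notation and preliminaries}\label{S_prelim}

General references for this section are the monographs \cite{Abate,BCD}.

\subsection{Notation}
We write $\UH:=\{w:\Im w>0\}$, $D(a,r):=\{w:|w-a|<r\}$ and $\D_r:=D(0,r)$. The hyperbolic distance of curvature $-1$ in a simply connected domain $U\ne\C$ is denoted by $\rho_U$. In particular,
\begin{equation}\label{EQ_rhoH}
\sinh\tfrac12\rho_\UH(w,w')=\frac{|w-w'|}{2\sqrt{\Im w\,\Im w'}}.
\end{equation}

\subsection{Semigroups and their models}
By a semigroup we mean a continuous one-parameter semigroup of holomorphic self-maps of $\D$. It is non-elliptic if $\psi_1$ has no fixed point in $\D$. In this case the Koenigs function $H:\D\to\C$ is univalent and satisfies $H\circ\psi_t=H+t$. Hence
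\begin{equation}\label{EQ_star}
\Omega+t\subset\Omega\qquad\text{for all }t\ge0.
\end{equation}
The base space $S:=\bigcup_{n\in\N}(\Omega-n)$ is a horizontal strip if $(\psi_t)$ is hyperbolic. It is $\C$ if $(\psi_t)$ is parabolic of zero hyperbolic step, and it is $\UH$ or $-\UH$ if $(\psi_t)$ is parabolic of positive hyperbolic step \cite[Theorem~9.3.5]{BCD}. Conversely, every domain $\Omega\ne\C$ satisfying \eqref{EQ_star} is, up to a translation, the Koenigs domain of a non-elliptic semigroup.

Conjugating all maps by $z\mapsto\bar z$ replaces $\Omega$ by its reflection in $\R$. In the case of positive parabolic step we will therefore always assume that $S=\UH$.

\subsection{Commuting self-maps}
For $\varphi\in\Hol(\D)$ put $g:=H\circ\varphi\circ H^{-1}:\Omega\to\Omega$. Then $\varphi$ commutes with $\psi_t$ if and only if $g(w)-w$ has period $t$. Consequently, $\varphi$ commutes with every $\psi_t$ if and only if it is affine \cite[Proposition~3.3]{CDG}. Affine maps are univalent and commute with each other.

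The next lemma is known. Statement (A) is due to Cowen \cite{Cowen} in the hyperbolic case, and is contained in \cite[Theorem~4.1]{CDG1} in the case of zero step. For (B), see \cite[Proposition~7.2]{CDG0} and \cite{CDG2}; we recall the short argument.

\begin{lemma}\label{LM_model}
Let $(\psi_t)$ be non-elliptic and let $\varphi\in\Zn(\psi_1)$.
\begin{statlist}
\item If $(\psi_t)$ is hyperbolic or parabolic of zero hyperbolic step, then $\varphi$ is affine.
\item If $S=\UH$, then \eqref{EQ_F} holds with a unique holomorphic function $F$ in $\D$, and $\Im F\ge0$. If $\varphi$ is not affine, then $F$ is non-constant and $\Im F>0$.
\end{statlist}
\end{lemma}

\begin{proof}[Proof of {\rm(B)}]
The formula $g(w):=g(w+n)-n$, with $n\in\N$ large, extends $g$ to a holomorphic self-map of $\UH$ commuting with $w\mapsto w+1$. Hence $e^{2\pi ig(w)}=f(e^{2\pi iw})$ for a holomorphic self-map $f$ of $\D\setminus\{0\}$. The image under $f$ of a circle centred at $0$ winds once around $0$, so $f$ extends to $\D$ with a simple zero at the origin. By the Schwarz Lemma, the zero-free function $f(\zeta)/\zeta$ equals $e^{2\pi iF(\zeta)}$ with $\Im F\ge0$. For a suitable branch $F$ this gives \eqref{EQ_F}. Uniqueness is clear, and the last assertion follows from the minimum principle.
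\end{proof}

\subsection{Boundary fixed points and petals}\label{SS_petals}
A point $\sigma\in\partial\D$ is a boundary fixed point of $\psi_1$ if $\psi_1$ has angular limit $\sigma$ at $\sigma$. It is regular if the angular derivative $\psi_1'(\sigma)$ is finite. A boundary fixed point $\sigma\ne\tau$ is called repelling if it is regular, and super-repelling otherwise. All $\psi_t$, $t>0$, have the same boundary fixed points \cite{CDP}.

Let $J$ be the interior of the set $\{y\in\R:\R+iy\subset\Omega\}$. Then $\R+iJ$ is the interior of $\bigcap_{t\ge0}(\Omega+t)$. Its components $P$ are horizontal strips or half-planes, and the domains $H^{-1}(P)$ are the \textsl{petals} of $(\psi_t)$. We use the following facts from \cite{BCDG} and \cite[Chapter~13]{BCD}.

\begin{enumerate}[label={\rm(P\arabic*)}]
\item For each component $P$ there is a boundary regular fixed point $\sigma_P$, the \textsl{$\alpha$-point} of the petal, such that $H^{-1}(w-t)\to\sigma_P$ as $t\to+\infty$ for all $w\in P$. If $P$ is a half-plane, the petal is called parabolic; then $\sigma_P=\tau$ and $\psi_1'(\tau)=1$. If $P$ is a strip of width $\ell$, then $\sigma_P$ is repelling and $\psi_1'(\sigma_P)=e^{\pi/\ell}$. Every repelling fixed point is $\sigma_P$ for exactly one strip $P$.
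\item If $\sigma\ne\tau$ is a boundary fixed point, then there is $a\in\R$ such that
$$
\Re H(r\sigma)\to-\infty\quad\text{and}\quad\Im H(r\sigma)\to a\qquad\text{as }r\to1^-.
$$
If $\sigma=\sigma_P$ is repelling, then $\R+ia$ is the midline of $P$.
\end{enumerate}

For super-repelling points, (P2) is contained in \cite[Corollary~13.6.7]{BCD}. For a repelling point $\sigma_P$ with $P=\{w:|\Im w-a|<\ell/2\}$, it follows from the existence of a pre-model \cite[Theorem~3.10]{BCDG}. Indeed, the map $\xi\mapsto H^{-1}(\frac\ell\pi\log\xi+ia)$ of the right half-plane onto the petal has angular limit $\sigma_P$ at $0$ and is isogonal there. So the image of every sector $\{|\Arg\xi|<\eta,\ |\xi|<\eta\}$ with small $\eta>0$ contains a terminal part of the radius $[0,\sigma_P)$, see \cite[Proposition~4.10]{PomBB}.

\section{Proof of Theorems \ref{TH_main} and \ref{TH_order}}\label{S_main}

The function $F$ in \eqref{EQ_F} need not be bounded, so the fact that $\varphi$ maps $\D$ into itself gives no immediate information on translations of $\Omega$. By \eqref{EQ_star}, however, it is harmless if $F$ moves a point too far to the left. The following lemma produces points where this is the only possible error.

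\begin{lemma}\label{LM_ray}
Let $F:\D\to\C$ be holomorphic and non-constant, and let $U$ be an open set with $\overline U\subset\D$. For every $u\in F(U)$ there are $\zeta\in\partial U$ and $s\ge0$ such that $F(\zeta)=u-s$.
\end{lemma}

\begin{proof}
The set $F(U)$ is open and bounded. Hence the half-line $u-[0,+\infty)$ contains a point of $\overline{F(U)}\setminus F(U)$. Since $\overline{F(U)}\subset F(\overline U)$, this point belongs to $F(\partial U)$.
\end{proof}

\begin{lemma}\label{LM_cover}
Let $F(\zeta)=c+a_k\zeta^k+\dots$ be holomorphic in $\D$, with $k\ge1$ and $a_k\ne0$. There is $\varepsilon>0$ such that $D(c,\varepsilon r^k)\subset F(\D_r)$ for all $r\in(0,1]$.
\end{lemma}

\begin{proof}
Choose $r_0\in(0,1)$ so that $|F(\zeta)-c-a_k\zeta^k|\le\frac12|a_k||\zeta|^k$ for $|\zeta|\le r_0$. By Rouch\'e's Theorem, $F(\D_r)\supset D(c,\frac12|a_k|r^k)$ for $r\le r_0$. As $F(\D_r)$ increases with $r$, we may take $\varepsilon:=\frac12|a_k|r_0^k$.
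\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_order}]
\Step{Proof of (A).} Let $\varphi\in\Zn(\psi_1)$ have coefficient $c$ and order $k$, and let $F$ be given by \eqref{EQ_F}. By Lemma~\ref{LM_model}, $\Im c>0$. Take $\varepsilon$ from Lemma~\ref{LM_cover}.

Fix $w\in\Omega$, put $r:=e^{-2\pi\Im w}$, and let $u\in D(c,\varepsilon r^k)$. Then $u\in F(\D_r)$. By Lemma~\ref{LM_ray}, $F(\zeta)=u-s$ for some $s\ge0$ and some $\zeta$ with $|\zeta|=r$. Write $\zeta=e^{2\pi i(w+t)}$ with $t\in[0,1)$. Since $w+t\in\Omega$, equation \eqref{EQ_F} gives
$$
w+t+u-s\ =\ H\big(\varphi(H^{-1}(w+t))\big)\ \in\ \Omega.
$$
Adding the positive number $1-t+s$ and using \eqref{EQ_star}, we get $w+1+u\in\Omega$. Therefore
\begin{equation}\label{EQ_disc}
D\big(w+c+1,\ \varepsilon e^{-2\pi k\Im w}\big)\subset\Omega\qquad\text{for all }w\in\Omega,
\end{equation}
which is $\T(c+1,2\pi k)$.

\Step{Proof of (B).} Let \eqref{EQ_T} hold with $K=2\pi k$. If $0<\eta<\varepsilon$ and $B$ is holomorphic in $\D$ with $|B|\le1$, then
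\begin{equation}\label{EQ_family}
g(w):=w+c+\eta\,e^{2\pi ikw}B\big(e^{2\pi iw}\big)
\end{equation}
maps $\Omega$ into itself and commutes with $w\mapsto w+1$. Hence $\varphi:=H^{-1}\circ g\circ H\in\Zn(\psi_1)$. For $B\equiv1$, this map has coefficient $c$ and order $k$. If moreover $2\pi k\eta<1$, then $\Re g'>0$ in the convex domain $\UH$, so $g$ and $\varphi$ are univalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_main}]
\Step{(a)$\Leftrightarrow$(c), (b)$\Rightarrow$(a), and (d)$\Rightarrow$(a).} If $(\psi_t)$ has the extension property, then all elements of $\Zn(\psi_1)$ are affine. They are therefore univalent and commute with each other. Thus each of (c) and (d) implies (a). Since $(\psi_t)\subset\Zn(\psi_1)$, (a) implies (c). Taking $p=1$, we see that (b) implies (a).

\Step{(a)$\Rightarrow$(e).} By (a), $\Zn(\psi_1)$ contains a map that is not affine. By Lemma~\ref{LM_model}\,(A), the semigroup is parabolic of positive hyperbolic step. Now (e) follows from Theorem~\ref{TH_order}\,(A).

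\Step{(e)$\Rightarrow$(b) and (e)$\Rightarrow$(d).} Assume (e). Then $S\ne\C$. If $S$ were a strip, \eqref{EQ_T} would give $\Omega+D(c,\delta)\subset\Omega$ for some $\delta>0$. Iterating a non-real translation from $D(c,\delta)$, we would leave the strip. So we may assume that $S=\UH$.

Given $p>0$, choose $k\in\N$ with $2\pi k/p\ge K$, and let
$$
g(w):=w+c+\eta\big(e^{2\pi ikw/p}+e^{2\pi i(k+1)w/p}\big),\qquad
0<\eta<\min\Big\{\frac\varepsilon2,\ \frac{p}{2\pi(2k+1)}\Big\}.
$$
By \eqref{EQ_T}, $g(\Omega)\subset\Omega$. Also $\Re g'>0$ in $\UH$, so $g$ is univalent. The function $g(w)-w$ has period $t$ if and only if both $kt/p$ and $(k+1)t/p$ are integers, that is, if and only if $t\in p\Z$. Thus $\varphi:=H^{-1}\circ g\circ H$ is as required in (b).

Now choose $k\in\N$ with $2\pi k\ge K$ and $\pi k\varepsilon>1$, and define $g$ by \eqref{EQ_family} with $B\equiv1$ and $\eta:=\varepsilon/2$. Then $g'(w)=1+\pi ik\varepsilon e^{2\pi ikw}$ vanishes at some $w_0\in\UH$. It also vanishes at $w_0+n$, which lies in $\Omega$ for large $n\in\N$. Hence $H^{-1}\circ g\circ H$ is a non-univalent element of $\Zn(\psi_1)$.
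\end{proof}

\section{Boundary fixed points. Proof of Theorem \ref{TH_fix} and of the corollaries}\label{S_fix}

We first describe the behaviour of $d(H^{-1}(w))=\rho_\Omega(w,w+1)$ far to the left. For $y\in J$, let $\Lambda(y):=\rho_P(iy,iy+1)$, where $P$ is the component of $\R+iJ$ containing $iy$. For $y\in\R\setminus J$, let $\Lambda(y):=+\infty$. By \eqref{EQ_rhoH},
$$
\sinh\frac{\Lambda(y)}2=\frac1{2|y-b|}\qquad\text{or}\qquad
\sinh\frac{\Lambda(y)}2=\frac{\sinh(\pi/(2\ell))}{\cos(\pi(y-m)/\ell)},
$$
according as $P$ is a half-plane bounded by $\R+ib$, or a strip of width $\ell$ with midline $\R+im$. In particular, on each component of $J$ the function $\Lambda$ takes every value at most twice.

\begin{lemma}\label{LM_left}
If $w_n\in\Omega$, $\Re w_n\to-\infty$ and $\Im w_n\to y\in\R$, then $\rho_\Omega(w_n,w_n+1)\to\Lambda(y)$. If moreover $iy$ lies in a component $P$ of $\R+iJ$, then $H^{-1}(w_n)\to\sigma_P$.
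\end{lemma}

\begin{proof}
Write $w_n=x_n+iy_n$ and suppose first that $iy\in P$. The domains $\Omega+t$ decrease with $t$, and $P$ is a component of the interior of their intersection. Hence $\Omega-x_n$ converges to $P$ in the sense of kernel convergence with respect to $iy$. By Carath\'eodory's Kernel Theorem,
$$
\rho_\Omega(w_n,w_n+1)=\rho_{\Omega-x_n}(iy_n,iy_n+1)\to\rho_P(iy,iy+1).
$$
Furthermore, $\rho_\Omega(w_n,x_n+iy)\le\rho_P(iy_n,iy)\to0$, so $H^{-1}(w_n)\to\sigma_P$ by (P1).

Now let $y\notin J$ and $\delta>0$. There is $u\notin\Omega$ with $|\Im u-y|<\delta$. By \eqref{EQ_star}, the half-line $u-[0,+\infty)$ misses $\Omega$. Thus $\dist(w_n,\partial\Omega)<2\delta$ for large $n$, and so $\dist(w_n,\partial\Omega)\to0$. The Koebe growth and one-quarter theorems give
$$
|w'-w|\le\big(e^{2\rho_\Omega(w,w')}-1\big)\dist(w,\partial\Omega),\qquad w,w'\in\Omega.
$$
It follows that $\rho_\Omega(w_n,w_n+1)\to+\infty$.
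\end{proof}

By (P2), the map $e^{2\pi iH}$ sends the radius $[0,\sigma)$ to a spiral. This observation is used in the proof of \cite[Theorem~1.4]{CDG}. We combine it with Lemma~\ref{LM_ray}, applied to the region enclosed by one turn of the spiral.

\begin{lemma}\label{LM_spiral}
Let $F:\D\to\UH$ be holomorphic and non-constant. Let $\gamma:[0,1)\to\UH$ be a curve with $\Re\gamma(r)\to-\infty$ and $\Im\gamma(r)\to a\in[0,+\infty)$ as $r\to1^-$. Put $\varrho:=e^{-2\pi a}$. Then there is $v_0\in\R$ with the following property: for each $u\in F(\D_\varrho)$ with $\Im u\ne v_0$, there are $r_n\to1^-$ and $s_n\ge0$ such that
$$
F\big(e^{2\pi i\gamma(r_n)}\big)=u-s_n.
$$
\end{lemma}

\begin{proof}
Choose $\theta\in\R$ such that $\Im F(se^{2\pi i\theta})$ has a finite limit $v_0$ as $s\to\varrho$, $s\in(0,1)$. If $\varrho<1$, any $\theta$ will do. If $\varrho=1$, such a $\theta$ exists by Fatou's Theorem for positive harmonic functions.

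Let $u=F(\zeta_0)$ with $|\zeta_0|<\varrho$ and $\Im u\ne v_0$. For large $n\in\N$, let $t_n$ be the smallest $r$ with $\Re\gamma(r)=\theta-n$. Then $t_n<t_{n+1}$ and $t_n\to1$. The arc $A_n:=\{e^{2\pi i\gamma(r)}:t_n\le r\le t_{n+1}\}$ has both endpoints on the radius through $e^{2\pi i\theta}$. Let $I_n$ be the segment joining them.

The modulus of the points of the closed curve $\Gamma_n:=A_n\cup I_n\subset\D$ tends to $\varrho$ uniformly. Hence, for large $n$, we have $\Im F\ne\Im u$ on $I_n$, and $\Gamma_n$ lies outside the disc $\{|\zeta|\le|\zeta_0|\}$. The winding number of $\Gamma_n$ about $0$, and therefore about $\zeta_0$, is $-1$. So the component $U_n$ of $\C\setminus\Gamma_n$ containing $\zeta_0$ is bounded. Consequently, $\overline{U_n}\subset\D$ and $\partial U_n\subset\Gamma_n$.

By Lemma~\ref{LM_ray}, $F$ takes a value $u-s_n$, $s_n\ge0$, at some point of $\Gamma_n$. This point cannot lie on $I_n$, so it lies on $A_n$.
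\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_fix}]
Let $\gamma(r):=H(r\sigma)$, and let $a$ be as in (P2). If $\varphi$ is affine, say $H\circ\varphi=H+c$, then Lemma~\ref{LM_left} shows that $d(\varphi(r\sigma))\to\Lambda(a+\Im c)$ as $r\to1^-$.

Suppose from now on that $\varphi$ is not affine. We must prove (B) and show that the limit in (A) does not exist. By Lemma~\ref{LM_model}, we may assume that $S=\UH$ and that \eqref{EQ_F} holds with a non-constant $F:\D\to\UH$. Let $c$ be the coefficient and $k$ the order of $\varphi$. Take $\varepsilon$ from Lemma~\ref{LM_cover}, so that \eqref{EQ_disc} holds, and put
$$
y_0:=a+\Im c,\qquad\varrho:=e^{-2\pi a},\qquad\delta:=\varepsilon\varrho^k.
$$

\Step{Step 1: the target petal.} Let $|y-y_0|<\delta$. By \eqref{EQ_disc} with $w=\gamma(r)$, the point $\Re(\gamma(r)+c+1)+iy$ belongs to $\Omega$ for all $r$ close to $1$. Its real part tends to $-\infty$, so $\R+iy\subset\Omega$ by \eqref{EQ_star}. Thus the strip $\{w:|\Im w-y_0|<\delta\}$ lies in a component $P$ of $\R+iJ$. Set $\sigma':=\sigma_P$.

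\Step{Step 2: oscillation along the radius.} Let $v_0$ be given by Lemma~\ref{LM_spiral}. Take any $\eta\in(-\delta,\delta)$ with $\Im c+\eta\ne v_0$. By Lemma~\ref{LM_cover}, $u:=c+i\eta$ belongs to $F(\D_\varrho)$. By Lemma~\ref{LM_spiral} and \eqref{EQ_F}, there are $r_n\to1^-$ and $s_n\ge0$ with
$$
H(\varphi(r_n\sigma))=\gamma(r_n)+c+i\eta-s_n.
$$
The real parts of these points tend to $-\infty$, and their imaginary parts tend to $y_0+\eta$. By Lemma~\ref{LM_left},
$$
\varphi(r_n\sigma)\to\sigma'\qquad\text{and}\qquad d(\varphi(r_n\sigma))\to\Lambda(y_0+\eta).
$$
As $\eta$ varies, $\Lambda(y_0+\eta)$ takes infinitely many values. Hence $d(\varphi(r\sigma))$ has no limit as $r\to1^-$, and (A) is proved.

\Step{Step 3: the multipliers.} By (P1), $\psi_1'(\sigma')<+\infty$. This proves (B) if $\sigma$ is super-repelling. If $\sigma$ is repelling, then by (P1) and (P2), $\Omega$ contains the strip $\{w:|\Im w-a|<\ell/2\}$, where $e^{\pi/\ell}=\psi_1'(\sigma)$. The radii in \eqref{EQ_disc} are bounded below on this strip by some $\delta_1>0$. Hence $\Omega$, and therefore $P$, contains $\{w:|\Im w-y_0|<\ell/2+\delta_1\}$. So $P$ is a half-plane or a strip of width greater than $\ell$. In both cases (P1) gives $\psi_1'(\sigma')<\psi_1'(\sigma)$.
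\end{proof}

\begin{proof}[Proof of Corollary~\ref{CR_fix}]
It suffices to show that $\varphi$ is affine. Suppose that it is not. By Theorem~\ref{TH_fix}\,(B), $\sigma'$ is a boundary regular fixed point of $\psi_1$ with $\lambda:=\psi_1'(\sigma')<\psi_1'(\sigma)$. This excludes (i).

Assume (ii), and denote the limit there by $\theta$. Put $z:=\varphi(r\sigma)$, $\xi:=1-\overline{\sigma'}z$ and $\xi_1:=1-\overline{\sigma'}\psi_1(z)$. As $r\to1^-$, the point $z$ tends to $\sigma'$ non-tangentially, so $\xi_1/\xi\to\lambda$. Therefore
$$
\tanh\frac{d(z)}2=\frac{|\xi-\xi_1|}{|\bar\xi+\xi_1-\bar\xi\xi_1|}\ \longrightarrow\ \frac{|1-\lambda|}{|e^{-i\theta}+\lambda e^{i\theta}|},
$$
where the last denominator is non-zero because $|\theta|<\pi/2$. This contradicts Theorem~\ref{TH_fix}\,(A).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CR_dyn}]
\Step{Proof of (A).} If $\Omega+c\subset\Omega$ with $c\notin\R$, then $H^{-1}\circ(H+c)$ belongs to $\Zn(\psi_1)$ but not to the semigroup. Conversely, suppose that there is no such $c$, and let $\varphi\in\Zn(\psi_1)$. By Lemma~\ref{LM_model} and Theorem~\ref{TH_order}\,(A), $\varphi$ is affine. So $H\circ\varphi=H+t$, where $t$ must be real. If $t<0$, then $\Omega+|t|=\Omega$ and $(\psi_t)$ is a group. Hence $t\ge0$ and $\varphi=\psi_t$.

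It remains to show that $\rho_\D(0,\psi_n(0))=O(\log n)$ whenever $\Omega+c\subset\Omega$ with $\beta:=\Im c\ne0$. We may assume that $\beta>0$. Since $S+c\subset S$, the base space contains a vertical segment of length $\beta$, and hence $\Omega$ contains a segment $[w_1,w_1+i\beta]$. Translating it by $nc+t$, with integers $n\ge0$ and $t\ge0$, we see that $\Omega$ contains the sector
$$
V:=\{w:0<\Arg(w-w_1)<\theta\},\qquad \cot\theta=|c|/\beta,\quad 0<\theta<\pi/2.
$$
Fix $w_2\in V$. The map $(w-w_1)^{\pi/\theta}$ sends $V$ onto $\UH$, and \eqref{EQ_rhoH} gives
$$
\rho_V(w_2,w_2+n)=(1+\pi/\theta)\log n+O(1).
$$
With $z_2:=H^{-1}(w_2)$ we conclude that $\rho_\D(0,\psi_n(0))\le2\rho_\D(0,z_2)+\rho_V(w_2,w_2+n)=O(\log n)$.

\Step{Proof of (B).} If $(\psi_t)$ has positive step and a parabolic petal, we may assume that $\{w:\Im w>b\}\subset\Omega\subset\UH$ for some $b\ge0$. Then $\T(i(b+1),1)$ holds, and the extension property fails by Theorem~\ref{TH_main}.

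Conversely, suppose that it fails. By Lemma~\ref{LM_model}\,(A), the step is positive. Choose a boundary fixed point $\sigma\ne\tau$ for which $\psi_1'(\sigma)\in(1,+\infty]$ is smallest. The point $\sigma'$ given by Theorem~\ref{TH_fix}\,(B) has a smaller multiplier, so $\sigma'=\tau$. Thus $\tau$ is the $\alpha$-point of a petal, and this petal is parabolic by (P1).
\end{proof}

\section{Proof of Theorem \ref{TH_orbits}}\label{S_orbits}

Assume that $S=\UH$. Let $\varphi\in\Zn(\psi_1)$, and let $F$ be given by \eqref{EQ_F}.

\Step{Step 1: the function $f_\varphi$.} We claim that
\begin{equation}\label{EQ_limit}
f_\varphi(z)=H(\varphi(z))-H(z)=F\big(e^{2\pi iH(z)}\big),\qquad z\in\D.
\end{equation}
For univalent $\varphi$ this is part of \cite[Theorem~1.3]{CDG}, and the argument given there applies in general, as follows. Put $Z_n:=(\tau+\psi_n)/(\tau-\psi_n)$ and $Z_n(0)=x_n+iy_n$. By Pommerenke's theorem \cite{Pom79}, we have $|y_n|\to\infty$ and $x_n/y_n\to0$, and $(Z_n-iy_n)/x_n$ converges in $\D$ to $ibH+\mathrm{const}$ for some real $b\ne0$. In particular, $(Z_n+1)/(iy_n)\to1$ pointwise. Since $\varphi$ commutes with $\psi_n$,
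$$
R_\varphi(\psi_n(z))=\frac{\psi_n(\varphi(z))-\psi_n(z)}{\psi_n(\psi_1(z))-\psi_n(z)}
=\frac{Z_n(\varphi(z))-Z_n(z)}{Z_n(\psi_1(z))-Z_n(z)}\cdot\frac{Z_n(\psi_1(z))+1}{Z_n(\varphi(z))+1}.
$$
The first factor tends to $H(\varphi(z))-H(z)$ and the second tends to $1$. This proves \eqref{EQ_limit}.

\Step{Step 2: the Blaschke condition.} For $z\in E$, put $\zeta_z:=e^{2\pi iH(z)}$ and $y:=\Im H(z)$. The points $\zeta_z$ are distinct, because the orbits are disjoint. The domains $\Omega-n$ increase to $\UH$, so $q(z)=\rho_\UH(H(z),H(z)+1)$. By \eqref{EQ_rhoH},
$$
e^{-q(z)/2}=\frac{2y}{1+\sqrt{1+4y^2}},\qquad\text{while}\qquad 1-|\zeta_z|=1-e^{-2\pi y}.
$$
Both quantities are comparable to $\min\{1,y\}$. Hence the sum in the theorem is finite if and only if $\sum_{z\in E}(1-|\zeta_z|)<+\infty$.

\Step{Proof of (A).} If $\varphi$ is affine, then $f_\varphi$ is constant by \eqref{EQ_limit}. Conversely, let $f_\varphi=c_0$ on $E$. Since $\Im F\ge0$, the function $(F-c_0)/(F+i)$ is bounded and holomorphic in $\D$. It vanishes at the points $\zeta_z$, which violate the Blaschke condition. Hence $F\equiv c_0$ and $\varphi$ is affine.

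\Step{Proof of (B).} By Theorem~\ref{TH_main}, $\Omega$ satisfies $\T(c,2\pi k)$ for some $c\in\C$ and $k\in\N$. Let $B$ be the Blaschke product with zeros $\zeta_z$, $z\in E$. Define $g$ by \eqref{EQ_family}, and let $\varphi:=H^{-1}\circ g\circ H\in\Zn(\psi_1)$. The corresponding function $F(\zeta)=c+\eta\zeta^kB(\zeta)$ is not constant, so $\varphi$ is not affine. On the other hand, $f_\varphi=c$ on $E$ by \eqref{EQ_limit}. \qed

\section{Examples and concluding remarks}\label{S_examples}

The first example shows that the exponential rate in Theorem~\ref{TH_main} cannot be replaced by a qualitative condition.

\begin{example}\label{EX_comb}
Let $(\delta_n)_{n\ge0}\subset(0,1/4]$ decrease strictly to $0$, and let
$$
\Omega:=\UH\setminus\bigcup_{n\ge0}\{x+iy:\ x\le0,\ |y-n|\le\delta_n\}.
$$
This is the Koenigs domain of a parabolic semigroup of positive step. It has infinitely many repelling fixed points and no parabolic petal, because $J$ is the union of the intervals $J_n:=(n+\delta_n,\,n+1-\delta_{n+1})$. Note that $\overline\Omega+1+i\subset\Omega$. We claim that $\T(c,K)$ holds for some $c$ if and only if
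\begin{equation}\label{EQ_comb}
\inf_{n\ge0}\,e^{Kn}(\delta_n-\delta_{n+m})>0\qquad\text{for some }m\in\N.
\end{equation}

Suppose that $\T(c,K)$ holds. Then $\Im c>0$, since $\Omega\subset\UH$ contains points arbitrarily close to $\R$. Also $J_n+\Im c\subset J$ for all $n$, and $\delta_n\to0$, so $m:=\Im c$ is an integer. For $y\in J_n$, \eqref{EQ_T} shows that the open interval with centre $y+m$ and radius $\varepsilon e^{-Ky}$ lies in $J_{n+m}$. Letting $y\to n+\delta_n$, we obtain \eqref{EQ_comb}.

Conversely, assume \eqref{EQ_comb} and take $c:=1+im$. If $w\in\Omega$ and $\Re w>0$, then $D(w+c,1)\subset\Omega$. If $w\in\Omega$ and $\Re w\le0$, then $\Im w\in J_n$ for some $n$, and
$$
\dist(w+c,\C\setminus\Omega)\ge\min\{\delta_n-\delta_{n+m},\ \delta_{n+1}-\delta_{n+1+m}\}.
$$
Hence $\T(c,K)$ holds, and the claim is proved.

For $\delta_n=\frac14\exp(-n^\alpha)$, $\alpha>0$, Theorem~\ref{TH_main} now shows that the semigroup has the extension property if and only if $\alpha>1$. For $\delta_n=\frac14e^{-\kappa n}$, $\kappa>0$, Theorem~\ref{TH_order} shows that the orders occurring in $\Zn(\psi_1)$ are exactly the integers $k\ge\kappa/(2\pi)$.
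\end{example}

Conditions (c) and (e) of Theorem~\ref{TH_main} make sense for any univalent non-elliptic self-map. The next example shows that they are no longer equivalent if the map is not embeddable in a semigroup.

\begin{example}\label{EX_nonemb}
Let $Q:=\{x+iy:x>0,\ y>0\}$ and
$$
\Omega:=Q\setminus\bigcup_{n\in\N}\{n+iy:y\ge n\}.
$$
This domain is simply connected, $\Omega+1\subset\Omega$, and $\bigcup_{n\in\N}(\Omega-n)=\UH$. Let $H$ map $\D$ conformally onto $\Omega$, and let $\psi:=H^{-1}\circ(H+1)$. Consider
$$
g_1(w):=w+1+i,\qquad g_2(w):=w+2+i+\tfrac{i}{10}e^{2\pi iw}.
$$
Clearly $g_1(\Omega)\subset\Omega$ and $g_2(Q)\subset Q$. For $y>0$, the function
$$
x\mapsto\Re g_2(x+iy)=x+2-\tfrac1{10}e^{-2\pi y}\sin2\pi x
$$
is strictly increasing and equals $x+2$ at the integers. So it takes integer values only at the integers. If $n+iy\in\Omega$ with $n\in\N$, then $y<n$, and hence $\Im g_2(n+iy)<n+2$. Thus $g_2(\Omega)\subset\Omega$.

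Both maps commute with $w\mapsto w+1$, but not with each other. Hence $\Zn(\psi)$ is not abelian. However, $\T(c,K)$ would imply $\overline Q+c=\overline\Omega+c\subset\Omega$, and $\Omega$ contains no translate of $Q$.
\end{example}

\begin{remark}
Let $(\varphi_s)$ and $(\psi_t)$ be non-elliptic semigroups such that $\varphi_1$ commutes with $\psi_1$. If neither Koenigs domain satisfies condition (e) of Theorem~\ref{TH_main}, then the two semigroups commute. Indeed, $\varphi_1$ commutes with each $\psi_t$, and then each $\psi_t$ commutes with every $\varphi_s$. We do not claim a converse, because the maps constructed in Section~\ref{S_main} need not be embeddable. A description of the semigroups for which this two-semigroup version of the extension property holds remains open here, as does a geometric description of the non-embeddable self-maps with abelian centralizer.
\end{remark}

\end{document}
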